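# The continuum limit of the Peierls–Nabarro model in every dimension and every scaling regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of $\delta\,\partial_tu=\mathcal Iu-\delta^{-1}W'(u/\varepsilon)$ in $\mathbb R^n$ as $(\varepsilon,\delta)\to(0,0)$. Here $\mathcal I$ is a possibly anisotropic half Laplacian and $W$ is a periodic potential. Patrizi and Sangsawang treated $n=1$, for $C^{1,1}$ data with limits at infinity, under a data-dependent condition linking $\delta$ to $\varepsilon$. We prove uniform convergence in every dimension for all bounded uniformly continuous data. For $n=1$ no condition on $(\varepsilon,\delta)$ is needed. For $n\ge2$ the same limit equation holds if and only if $\varepsilon|\log\delta|\to0$. If $\varepsilon|\log\delta|$ has a finite positive limit, a mean curvature term appears. If it diverges, the limit on a faster time scale is mean curvature flow.

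## 1. Introduction

### 1.1 Setting

Let $n\geq1$ and $K(y)=g(y/|y|)\,|y|^{-n-1}$, where $g$ is smooth, even and positive on $S^{n-1}$. Set
$$\mathcal Iw(x)=\frac12\int_{\mathbb R^n}\big(w(x+y)+w(x-y)-2w(x)\big)K(y)\,dy,\qquad m(p)=\frac\pi2\int_{S^{n-1}}|p\cdot\omega|\,g(\omega)\,d\omega .$$
The function $m$ is the symbol of $-\mathcal I$. For a suitable constant $g$ we have $\mathcal I=-(-\Delta)^{1/2}$ and $m(p)=|p|$. Dislocations in a slip plane of an isotropic crystal with Poisson ratio $\nu\in(-1,\frac12)$ correspond to $n=2$ and $g\propto(1+\nu)\omega_1^2+(1-2\nu)\omega_2^2$; see [MP].

We make the same assumptions on the potential as [PS2]:
$$W\in C^{2,\beta}(\mathbb R)\ \ (0<\beta<1),\quad W(\cdot+1)=W,\quad W=0\text{ on }\mathbb Z,\quad W>0\text{ off }\mathbb Z,\quad \alpha:=W''(0)>0 .$$
For $u_0$ in the space $BUC(\mathbb R^n)$ of bounded uniformly continuous functions, let $u^{\varepsilon,\delta}$ be the bounded continuous viscosity solution of
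$$\delta\,\partial_tu=\mathcal Iu-\frac1\delta W'\Big(\frac u\varepsilon\Big)\quad\text{in }(0,\infty)\times\mathbb R^n,\qquad u(0,\cdot)=u_0. \tag{1}$$
This equation describes a number of dislocations of order $1/\varepsilon$, each with a core of width $\varepsilon\delta$.

Write $\mathcal D=-(-\partial^2)^{1/2}$ on $\mathbb R$. Let $\phi$ be the increasing solution of $\mathcal D\phi=W'(\phi)$ with $\phi(-\infty)=0$, $\phi(0)=\frac12$ and $\phi(+\infty)=1$. Put $c_0=(\int\phi'^2)^{-1}$. For $a,b\ge0$, the limit equations are
$$\partial_tu=c_0\,m(\nabla u)\Big[a\,\mathcal Iu+b\,\operatorname{div}\big(\nabla m(\nabla u)\big)\Big],\qquad u(0,\cdot)=u_0. \tag{$E_{a,b}$}$$

### 1.2 Previous results

For $n=1$, Patrizi and Sangsawang proved locally uniform convergence to the solution of $(E_{1,0})$, the integrated form of the one-dimensional Groma–Balogh equations. They first treated monotone data [PS1].

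In [PS2, Theorem 1.1] they treated $u_0\in C^{1,1}(\mathbb R)$ with limits at $\pm\infty$, under the condition $\delta A_\varepsilon\to0$. Here $A_\varepsilon=\varepsilon K_\varepsilon$, and $u_0$ is within $\varepsilon/4$ of its limits outside $[-K_\varepsilon,K_\varepsilon]$. For $u_0=\sin x/\log(e+x^2)$, this forces $\delta$ to be exponentially small in $1/\varepsilon$. To my knowledge, this is the best previous result on the joint limit.

The related results concern other limits.

- For $\delta=1$ and $\varepsilon\to0$, Monneau and Patrizi [MP] proved homogenization in all dimensions, with an implicitly defined effective Hamiltonian.
- For $\varepsilon=1$, $\delta\to0$ and $n=1$, the limit is a particle system (González and Monneau [GM]; van Meurs and Patrizi [vMP] with annihilation). Van Meurs, Peletier and Požár [vMPP] passed from the system with annihilation to $(E_{1,0})$.
- For $\varepsilon=1$, $\delta\to0$ and $n\ge2$, Patrizi and Vaughan [PV], following Imbert and Souganidis [IS], showed that finitely many well-prepared nested loops move independently by mean curvature. Hasani and Patrizi [HP] recently treated finitely many smooth fronts for operators of order less than one.
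- In the static problem, Conti, Garroni and Müller [CGM] obtained line tension and long-range interaction together in one $\Gamma$-limit.

The joint limit in dimension $n\ge2$ is raised in the introduction of [PV] and left open there.

### 1.3 The result

**Theorem 1.** Let $u_0\in BUC(\mathbb R^n)$ and let $(\varepsilon,\delta)\to(0,0)$ along any sequence. Each limit problem below has a unique bounded viscosity solution, and each convergence in (i)–(iii) is uniform on $[0,T]\times\mathbb R^n$ for every $T$.

**(i)** If $n=1$, then $u^{\varepsilon,\delta}$ converges to the solution of $(E_{1,0})$.

**(ii)** If $n\ge2$ and $\varepsilon|\log\delta|\to\gamma\in[0,\infty)$, then $u^{\varepsilon,\delta}$ converges to the solution of $(E_{1,\gamma/2\pi})$.

**(iii)** If $n\ge2$ and $\varepsilon|\log\delta|\to\infty$, then $u^{\varepsilon,\delta}\big(t/(\varepsilon|\log\delta|),x\big)$ converges to the solution of $(E_{0,1/2\pi})$.

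**(iv)** Let $n\ge2$. Suppose $u_0$ is $C^2$ near a point where $\nabla u_0\neq0$ and $\operatorname{div}(\nabla m(\nabla u_0))\ne0$. Then $u^{\varepsilon,\delta}$ converges locally uniformly in $[0,\infty)\times\mathbb R^n$ to the solution of $(E_{1,0})$ if and only if $\varepsilon|\log\delta|\to0$.

For the half Laplacian, the equation in (ii) is
$$\partial_tu=c_0|\nabla u|\Big(-(-\Delta)^{1/2}u+\frac{\gamma}{2\pi}\operatorname{div}\frac{\nabla u}{|\nabla u|}\Big).$$

Part (i) removes three hypotheses from [PS2, Theorem 1.1]: the condition $\delta A_\varepsilon\to0$, the $C^{1,1}$ regularity, and the limits at infinity. It also makes the convergence uniform in space. Parts (ii) and (iii) cover every sequence of parameters in higher dimensions, up to subsequences. The data need not be monotone, nested or well prepared, and convergence holds through collisions and singularities.

### 1.4 Method

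We use half-relaxed limits and Evans' perturbed test functions [E]. The perturbation is a sum of corrected layers, as in [GM, PS1, PS2]. Three points are different here.

First, every test function with nonzero gradient is replaced locally by $A(d(x)+\zeta(t))_+^2$ plus a constant, where $d$ is an anisotropic signed distance. One explicit staircase then serves for all test functions and also as a barrier at critical points. The far field is never approximated by layers, so no condition at infinity arises.

Second, we compute the effect of curvature on the whole staircase at once. It is $\varepsilon|\log\delta|/(2\pi)$ times the curvature inside the cores, and a fraction of that between them. For a single front, the logarithmic mechanism is known from [DFM, IS, PV].

Third, a duality argument gives correctors that are constant outside a compact set and satisfy a strict inequality. They absorb the variation of the stress between the cores.

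## 2. The limit equation

We write $\mathcal I_{<\rho}$ and $\mathcal I_{>\rho}$ for the parts of $\mathcal I$ with $|y|<\rho$ and $|y|>\rho$. For a function $U$ of one variable, polar coordinates give
$$\mathcal I[U(p\cdot\,)](x)=m(p)\,\mathcal DU(p\cdot x). \tag{2}$$
The function $m$ is a norm and is smooth away from $0$. For $n\ge2$ and $p\neq0$,
$$D^2m(p)=\frac{\pi}{|p|}\int_{S^{n-1}\cap p^\perp}\omega\otimes\omega\;g(\omega)\,d\mathcal H^{n-2}(\omega). \tag{3}$$
For $n=1$ we have $D^2m(p)=0$. Thus $D^2m(p)p=0$, and $D^2m(p)$ is positive definite on $p^\perp$. Hence the dual norm $m^\circ$ is smooth away from $0$, and $m(\nabla m^\circ)=1$ there.

For $p\ne0$ put
$$F^*(p,X,L)=F_*(p,X,L)=c_0\,m(p)\big[aL+b\operatorname{tr}(D^2m(p)X)\big].$$
At $p=0$ we use the semicontinuous envelopes. That is, $F^*(0,X,L)$ and $F_*(0,X,L)$ are the maximum and the minimum of $c_0b\,m(e)\operatorname{tr}(D^2m(e)X)$ over $|e|=1$.

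If a bounded Borel function $w$ is touched from above at $x$ by a $C^2$ function, then $\mathcal Iw(x)=\lim_{\rho\to0}\mathcal I_{>\rho}w(x)$ exists in $[-\infty,\infty)$. We use the convention $0\cdot\infty=0$.

**Definition.** A bounded upper semicontinuous function $u$ is a *subsolution* if
$$\partial_t\eta\le F^*(\nabla\eta,D^2\eta,\mathcal Iu)$$
at every local maximum of $u-\eta$ with $t>0$ and $\eta\in C^2$. *Supersolutions* are defined symmetrically, with $F_*$. A *solution* is a bounded continuous function on $[0,\infty)\times\mathbb R^n$ that is both and takes the initial datum.

At a global maximum of $u-\eta$ with $\eta$ bounded, we have $\mathcal Iu\le\mathcal I\eta$. So for $b=0$ our solutions are also solutions in the sense of [PS2].

The next lemma adapts an argument of Barles and Georgelin [BG].

**Lemma 2.** It suffices to check the subsolution inequality in two cases: when $\nabla\eta\ne0$, and when $\nabla\eta=0$ and $D^2\eta=0$.

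*Proof.* Let $u-\eta$ have a local maximum at $(t_0,x_0)$, with $\nabla\eta(t_0,x_0)=0$. We may assume it is strict. On a fixed small neighborhood, $u(t,x)-\eta(t,y)-k|x-y|^4$ has maximum points $(t_k,x_k,y_k)\to(t_0,x_0,x_0)$. They satisfy $\nabla\eta(t_k,y_k)=4k|x_k-y_k|^2(x_k-y_k)$.

If $x_k=y_k$, the test function $\eta(t,y_k)+k|x-y_k|^4$ gives $\partial_t\eta(t_k,y_k)\le0$. Maximality in $y$ gives $D^2\eta(t_k,y_k)\ge0$.

If $x_k\neq y_k$, then $\eta(t,x-x_k+y_k)$ is a test function at $(t_k,x_k)$ with nonzero gradient. The maximum holds on a neighborhood of fixed size, so $\mathcal Iu(t_k,x_k)\le C$.

In both cases $\partial_t\eta\le C|\nabla\eta|+F^*(0,D^2\eta,0)$ at $(t_k,y_k)$. Let $k\to\infty$. ∎

**Proposition 3 (comparison).** Let $u$ be a subsolution and $v$ a supersolution, both bounded and semicontinuous on $[0,\infty)\times\mathbb R^n$. If $u(0,\cdot)\le u_0\le v(0,\cdot)$ with $u_0\in BUC(\mathbb R^n)$, then $u\le v$.

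*Proof.* Let $\Theta(x)=(1+|x|^2)^{1/4}$. The quantities $\nabla\Theta$, $D^2\Theta$ and $\int|\Theta(x+y)+\Theta(x-y)-2\Theta(x)|K(y)\,dy$ are bounded. Fix $\theta>0$, and fix $w$ with bounded $C^2$ norm and $|w-u_0|\le\theta$.

*Step 1: the initial layer.* For $C_\theta$ large,
$$u\le w+\theta+C_\theta t,\qquad v\ge w-\theta-C_\theta t. \tag{4}$$
If the first inequality failed, then $u-w-\theta-C_\theta t-\mu\Theta$ would have a positive global maximum for some $\mu\in(0,1)$. At that point $t>0$ and $\mathcal Iu\le\mathcal I(w+\mu\Theta)$. The subsolution inequality then bounds $C_\theta$ in terms of $w$, which is impossible for $C_\theta$ large. The second inequality is symmetric.

*Step 2: regularization.* Let
$$u^\nu(t,x)=\sup_{\tau\geq0,\,y}\big\{u(\tau,y)-\nu^{-4}(|x-y|^4+|t-\tau|^4)\big\},$$
and let $v_\nu$ be the corresponding inf-convolution. Optimal points satisfy $|x-y|,|t-\tau|\le C_0\nu$. So $u^\nu$ and $-v_\nu$ are bounded, Lipschitz and semiconvex.

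Increments of $u^\nu$ at $(t,x)$ dominate those of $u$ at an optimal point $(\tau,y)$. Hence $u^\nu$ is a subsolution for $t>C_0\nu$, and likewise $v_\nu$ is a supersolution there. Also, $u^\nu$ is touched from below, and $v_\nu$ from above, by the optimal quartic. At points of twice differentiability this gives
$$D^2u^\nu\ge-C_\nu|\nabla u^\nu|^{2/3}\,\mathrm{Id},\qquad D^2v_\nu\le C_\nu|\nabla v_\nu|^{2/3}\,\mathrm{Id}. \tag{5}$$
Using (4), fix $\nu$ so small that $u^\nu-v_\nu\le3\theta$ for $t\le2C_0\nu$.

*Step 3: the maximum principle.* Suppose $u-v>3\theta+\theta t$ somewhere. For small $\mu>0$, the function $u^\nu-v_\nu-\theta t-\mu\Theta$ then has a global maximum at some $(t_\mu,x_\mu)$ with $t_\mu>2C_0\nu$. Subtract $\mu(t-t_\mu)^2+\mu\Theta(x-x_\mu)$ to make the maximum strict.

Apply the theorems of Alexandrov and Jensen ([CIL], Theorem A.2, and Lemma A.3 with its proof) on the cylinder $Z=\{|t-t_\mu|\le C_0\nu/2,\ |x-x_\mu|\le1/\mu\}$. They give a point, arbitrarily close to $(t_\mu,x_\mu)$, with two properties. Both $u^\nu$ and $v_\nu$ are twice differentiable there. Moreover, our function plus a linear function of slope at most $\mu$ attains there its maximum over $Z$.

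Let $(p_\mu,X_\mu,L_\mu)$ be the gradient, the Hessian and the value of $\mathcal I$ for $u^\nu$ at this point. Let $(q_\mu,Y_\mu,L'_\mu)$ be the same quantities for $v_\nu$. With constants independent of $\mu$,
$$|p_\mu-q_\mu|\le C\mu,\qquad -C\,\mathrm{Id}\le X_\mu\le Y_\mu+C\mu\,\mathrm{Id}\le C'\,\mathrm{Id},\qquad -C\le L_\mu\le L_\mu'+C\mu\le C' .$$
The outer bounds come from semiconvexity and boundedness. To compare $L_\mu$ with $L_\mu'$, use maximality for the second differences with $|y|\le1/(2\mu)$; the remaining $y$ contribute $O(\mu)$.

The equations give $\theta-C\mu\le F^*(p_\mu,X_\mu,L_\mu)-F_*(q_\mu,Y_\mu,L'_\mu)$. Along a subsequence $\mu\to0$ we obtain
$$\theta\le F^*(p,X,L)-F_*(p,Y,L'),\qquad X\le Y,\quad L\le L'.$$
If $p\ne0$, the right side is at most $0$. If $p=0$, then (5) gives $0\le X\le Y\le0$, so the right side is $0$. This contradiction shows that $u-v\le3\theta+\theta t$. Let $\theta\to0$. ∎

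## 3. The layer and its correctors

By Cabré and Solà-Morales [CS] (see also [PS2, Section 2]), the layer $\phi$ exists, is unique, has bounded $C^{2,\beta}$ norm, and satisfies
$$C^{-1}\le(1+z^2)\,\phi'(z)\le C. \tag{6}$$
Let $H$ be the Heaviside function and let $\mathcal L=-\mathcal D+W''(\phi)$. Then $\mathcal L\phi'=0$.

**Lemma 4.** For $|z|\ge2$,
$$\Big|W'(\phi(z))+\frac1{\pi z}\Big|+\Big|\phi(z)-H(z)+\frac1{\alpha\pi z}\Big|\le C|z|^{-1-\beta}.$$

*Proof.* We have $\pi\mathcal D\phi(z)=\mathrm{PV}\!\int\phi'(y)(y-z)^{-1}dy$ and $\int\phi'=1$. Therefore
$$\pi W'(\phi(z))+\frac1z=\frac1z\,\mathrm{PV}\!\int\frac{y\,\phi'(y)}{y-z}\,dy .$$
By (6), the region $|y-z|\ge z^{-2}$ contributes $O(z^{-2}\log|z|)$ to the right side. On the remaining region $|(y\phi')'|\le C|z|$, so it contributes $O(z^{-2})$. This bounds the first term.

For the second term, use $|\phi-H|\le C/|z|$ and $W'(\phi)=\alpha(\phi-H)+O(|\phi-H|^{1+\beta})$. ∎

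We call $\chi$ a *corrector* if $\chi=\chi_\infty+\psi$ with $\chi_\infty\in\mathbb R$ and $\psi\in C_c^\infty(\mathbb R)$. In that case $|\mathcal D\chi(z)|\le C_\chi(1+z^2)^{-1}$.

**Lemma 5.** Let $h\in C(\mathbb R)$ have the same finite limit $h_\infty$ at $\pm\infty$, and let $V>c_0\int h\phi'$. Then there are a corrector $\chi$ and a number $\theta>0$ such that
$$V\phi'+\mathcal L\chi\ge h+\theta\quad\text{on }\mathbb R .$$

*Proof.* Put $2\theta=V/c_0-\int h\phi'$ and $\chi_\infty=(h_\infty+2\theta)/\alpha$. The function
$$h_1=h+2\theta-V\phi'-\chi_\infty W''(\phi)$$
belongs to $C_0(\mathbb R)$. Since $\int W''(\phi)\phi'=0$, it satisfies $\int h_1\phi'=0$. It suffices to find $\psi\in C_c^\infty$ with $\|\mathcal L\psi-h_1\|_\infty\le\theta$. By the Hahn–Banach theorem, this is possible if every finite measure $\mu$ annihilating $\mathcal L(C_c^\infty)$ is a multiple of $\phi'\,dz$.

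For such a measure, $(1+|\xi|)\hat\mu$ is the Fourier transform of $(1-W''(\phi))\mu$, and hence is bounded. So $\mu=w\,dz$ with $w\in L^2$. The same identity then gives $w\in H^1$ and $\mathcal Lw=0$.

For $\psi\in C_c^\infty$, testing $\mathcal L\phi'=0$ against $\psi^2/\phi'$ gives the ground state identity
$$\int\psi\,\mathcal L\psi=\frac1{2\pi}\iint\Big(\frac{\psi}{\phi'}(y)-\frac{\psi}{\phi'}(z)\Big)^2\frac{\phi'(y)\phi'(z)}{(y-z)^2}\,dy\,dz .$$
Let $\psi\to w$ in $H^1$. The left side tends to $0$, so Fatou's lemma shows that $w/\phi'$ is constant. ∎

## 4. A one-dimensional staircase

To treat all regimes together, we introduce a time scale $\Lambda$. From now on $(\varepsilon,\delta,\Lambda)$ is a sequence indexed by $k$, and $\ell=\varepsilon|\log\delta|$. We assume
$$\varepsilon,\delta\to0,\qquad \Lambda\ge1,\qquad \frac{\Lambda}{|\log\delta|}\text{ is bounded},\qquad \frac1\Lambda\to a,\qquad \frac{\ell}{2\pi\Lambda}\to b<\infty\ \text{ if }n\ge2. \tag{H}$$
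For $n=1$ we set $b=0$. Any positive power of $\delta$, multiplied by any powers of $\Lambda$ and $\ell$ with nonnegative exponents, tends to $0$.

Fix $A\ge1$ and a corrector $\chi=\chi_\infty+\psi$. For $1\le i\le N:=\lfloor16A/\varepsilon\rfloor$, define
$$f(s)=A\min(s_+,4)^2,\qquad s_i=\sqrt{i\varepsilon/A},\qquad z_i=\frac{s-s_i}{\varepsilon\delta}.$$
The staircase is
$$U(s)=\varepsilon\sum_{i=1}^N\phi(z_i)+\varepsilon\delta\Lambda\Big(\chi_\infty+\sum_{i=1}^N\psi(z_i)\Big).$$

**Conventions.** All statements are for large $k$. The constants in $C$ and $O(\cdot)$ may depend on $W,K,A,a,b$, and later on the function $d$ and the set $\mathcal K$. They do not depend on $\chi$, on $k$, or on the radius $\rho$. The constants in $O_\chi(\cdot)$ may also depend on $\chi$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $k\to\infty$, uniformly in the point considered, for fixed $A,\chi,d,\rho$.

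Given $s$, let $s_j$ be a nearest point among the $s_i$, and write $z=z(s)=z_j$. Since $f$ is $8A$-Lipschitz and $f(s_i)=i\varepsilon$,
$$|s-s_i|\ge\tfrac12|s_i-s_j|\ge\frac{\varepsilon|i-j|}{16A},\qquad\text{so}\qquad |z_i|\ge\frac{|i-j|}{16A\delta}. \tag{7}$$
In particular $\psi(z_i)=0$ for $i\ne j$. Therefore
$$\frac{U(s)}\varepsilon=\#\{i\ne j:s_i<s\}+\phi(z)+\sum_{i\ne j}(\phi-H)(z_i)+\delta\Lambda\chi(z). \tag{8}$$
By (6) and (7), the sum in (8) is $O(\delta\log N)$, and $\sum_{i\neq j}\phi'(z_i)=O(\delta^2)$. Also $|\psi'|\le C_\chi\phi'$. It follows that
$$\|U-f\|_\infty\le C\varepsilon|\log\varepsilon|,\qquad U'>0,\qquad \delta U'(s)=\phi'(z)+o(1). \tag{9}$$

For $s<4$, direct integration gives
$$\pi\,\mathcal Df(s)=\mathrm{PV}\!\int_0^4\frac{2A\sigma}{\sigma-s}\,d\sigma=8A+2As\log\frac{4-s}{|s|}.$$
This function is bounded and continuous on $(-\infty,2]$. Its discrete counterpart is
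$$\Sigma(s)=\frac1\pi\sum_{i\ne j}\frac{\varepsilon}{s_i-s}.$$

**Lemma 6.** We have $|\Sigma|\le C$ on $(-\infty,2]$. If $s$ varies with $k$ so that $s\to s_*\in(0,2)$ and $z(s)$ stays bounded, then $\Sigma(s)\to\mathcal Df(s_*)$.

*Proof.* For $s\le0$ we have $0\le\pi\Sigma\le\sum_i\varepsilon/s_i\le8A$. For $0<s\le2$, put $\xi=As^2/\varepsilon$. Then
$$\pi\Sigma(s)=\sum_{i\ne j}\frac\varepsilon{s_i+s}+2As\sum_{i\ne j}\frac1{i-\xi}.$$
The first sum lies in $[0,8A]$.

For the second sum, note that $|\xi-j|\le1$ and $\xi/2\le j\le N/3$. Moreover $s_i+s_j\le2(s_i+s)$, so (7) gives $|i-\xi|\ge|i-j|/4$. Hence
$$\sum_{i\ne j}\frac1{i-\xi}=\sum_{i\ne j}\frac1{i-j}+O(|\xi-j|)=\log\frac{N-j}{j}+O\Big(\frac1j+|\xi-j|\Big).$$
Since $1\le(N-j)/j\le32/s^2$, the bound on $\Sigma$ follows.

In the second assertion, $j\to\infty$ and $|\xi-j|\le C\delta|z|\to0$. The first sum is a Riemann sum. Thus
$$\pi\Sigma(s)\to\int_0^4\frac{2A\sigma}{\sigma+s_*}\,d\sigma+2As_*\log\frac{16-s_*^2}{s_*^2}=\pi\,\mathcal Df(s_*).\qquad∎$$

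**Lemma 7.** For $s\le2$,
$$\mathcal DU(s)=\delta^{-1}W'(\phi(z))+\Sigma(s)+\Lambda\,\mathcal D\chi(z)+o(1), \tag{10}$$
$$\frac1\delta W'\Big(\frac{U(s)}\varepsilon\Big)-\mathcal DU(s)=\Lambda\,\mathcal L\chi(z)+\Big(\frac{W''(\phi(z))}\alpha-1\Big)\Sigma(s)+o(1). \tag{11}$$

*Proof.* By scaling, $\mathcal DU=\delta^{-1}\sum_iW'(\phi(z_i))+\Lambda\sum_i\mathcal D\psi(z_i)$. By Lemma 4 and (7), the terms with $i\ne j$ add up to $\Sigma+O(\delta^\beta)+O_\chi(\Lambda\delta^2)$. This proves (10).

By (8) and Lemma 4, modulo an integer we have
$$U/\varepsilon=\phi(z)+\delta\big(\Sigma/\alpha+\Lambda\chi(z)\big)+O(\delta^{1+\beta}).$$
Since $\Sigma$ is bounded, Taylor's formula gives
$$\delta^{-1}W'(U/\varepsilon)=\delta^{-1}W'(\phi(z))+W''(\phi(z))\big(\Sigma/\alpha+\Lambda\chi(z)\big)+O_\chi(\delta^\beta\Lambda^{1+\beta}).$$
Subtracting (10) gives (11). ∎

Curvature will act through the quantity
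$$J_\rho(s)=\int_{\mathbb R} U'(s+\sigma)\log^+\frac\rho{|\sigma|}\,d\sigma=\int_0^\rho\frac{U(s+r)-U(s-r)}r\,dr .$$

**Lemma 8.** For fixed $\rho\in(0,1)$ we have $J_\rho(s)=\ell\,\lambda(s)+O(\rho)+o(1)$, where
$$\lambda(s)=\frac1{|\log\delta|}\int_1^{1/\delta}\frac{\phi(z+y)-\phi(z-y)}y\,dy\in[0,1].$$
Moreover, $\lambda(s)\to1$ whenever $z(s)$ stays bounded.

*Proof.* Let $r_0=\varepsilon/(32A)$. By (9), the integral over $r_0<r<\rho$ lies between $0$ and $16A\rho+C\varepsilon|\log\varepsilon|^2$.

For $r\le r_0$ and $i\ne j$, the interval $[s-r,s+r]$ is at distance at least $\varepsilon|i-j|/(32A)$ from $s_i$. Hence
$$U(s+r)-U(s-r)=\big(1+O_\chi(\delta\Lambda)\big)\,\varepsilon\Big[\phi\Big(z+\frac r{\varepsilon\delta}\Big)-\phi\Big(z-\frac r{\varepsilon\delta}\Big)\Big]+O(\delta r).$$
So the integral over $0<r<r_0$ equals $(1+O_\chi(\delta\Lambda))(\ell\lambda+O(\varepsilon))$, which is $\ell\lambda+o(1)$.

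The last assertion holds because $\phi(z+y)-\phi(z-y)\to1$ as $y\to\infty$, uniformly for bounded $z$. ∎

## 5. Curved staircases

Let $d$ be smooth near a compact set $\mathcal K\subset\mathbb R^n$. For $x\in\mathcal K$ and $\zeta\in\mathbb R$, write $s=d(x)+\zeta$ and $p=\nabla d(x)$, and assume $s\le2$. Let $\rho\le\rho_0$, where $\rho_0$ is small and depends only on $d$ and $\mathcal K$. Define
$$E=\int_{|y|<\rho}\big[U(d(x+y)+\zeta)-U(s+p\cdot y)\big]K(y)\,dy .$$
Apply (2) to $U-f$. The part $|y|>\rho$ is $o(1)$ by (9). The contribution of $f$ to the part $|y|<\rho$ is $O(\rho)$, because $f$ is $C^{1,1}$ on $(-\infty,4)$. Therefore
$$\mathcal I_{<\rho}[U(d+\zeta)](x)=m(p)\big(\mathcal DU(s)-\mathcal Df(s)\big)+E+O(\rho)+o(1). \tag{12}$$

**Lemma 9.** Suppose $m(\nabla d)=1$ near $\mathcal K$, and put $\kappa=\operatorname{tr}(D^2m(\nabla d)D^2d)$. Then
$$E=\frac{\kappa(x)}{2\pi}\,J_\rho(s)+O(\rho)+o(1).$$

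*Proof.* If $n=1$, then $d$ is locally affine, so $E=0$ and $\kappa=0$. Let $n\ge2$. Put $X=D^2d(x)$ and $q(y)=d(x+y)-d(x)-p\cdot y$. Then
$$E=\int_0^1\!\!\int_{B_\rho}U'\big(s+p\cdot y+\tau q(y)\big)\,q(y)K(y)\,dy\,d\tau .$$
For fixed $\tau$, substitute $w=y+\tau q(y)p/|p|^2$, so that $p\cdot w=p\cdot y+\tau q(y)$. For $\rho_0$ small, this is a diffeomorphism of $B_\rho$ onto a set $\Omega_\tau$ with $B_{\rho/2}\subset\Omega_\tau\subset B_{2\rho}$. Its Jacobian is $1+O(|y|)$, and $|w-y|\le C|y|^2$.

The function $G(w)=\frac12(Xw\cdot w)K(w)$ is homogeneous of degree $1-n$, and $|\nabla G|\le C|w|^{-n}$. Hence $q(y)K(y)\,dy=(G(w)+O(|w|^{2-n}))\,dw$. The inner integral therefore equals $\int U'(s+\sigma)\,k_\tau(\sigma)\,d\sigma$, where
$$k_\tau(\sigma)=\frac1{|p|}\int_{\Omega_\tau\cap\{p\cdot w=\sigma\}}\big(G(w)+O(|w|^{2-n})\big)\,d\mathcal H^{n-1}(w).$$
This vanishes for $|\sigma|\ge2|p|\rho$.

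On the slice, write $w=hp/|p|+w'$ with $h=\sigma/|p|$ and $w'\perp p$. The term $O(|w|^{2-n})$ contributes $O(\rho)$. The regions $|w'|\le|h|$ and $\rho/4\le|w'|\le2\rho$ contribute $O(1)$.

The remaining region $|h|<|w'|<\rho/4$ lies in $\Omega_\tau$. There $G(w)=G(w')+O(|h||w'|^{-n})$, and the error integrates to $O(1)$. By (3), the main term is
$$\frac1{|p|}\log^+\frac{\rho}{4|h|}\int_{S^{n-1}\cap p^\perp}G\,d\mathcal H^{n-2}=\frac{\kappa(x)}{2\pi}\log^+\frac\rho{4|h|}.$$

We have shown that
$$\Big|k_\tau(\sigma)-\frac{\kappa(x)}{2\pi}\log^+\frac{\rho}{|\sigma|}\Big|\le C\,\mathbf 1_{\{|\sigma|\le C\rho\}}.$$
Since $U'>0$, the resulting error in $E$ is at most $C\big(U(s+C\rho)-U(s-C\rho)\big)$. By (9), this is $O(\rho)+o(1)$. ∎

Now let $u_k$ be bounded continuous viscosity solutions of
$$\Lambda\delta\,\partial_tu_k=\mathcal Iu_k-\delta^{-1}W'(u_k/\varepsilon). \tag{13}$$
We use two standard facts about this semilinear equation, whose nonlinearity is Lipschitz [JK, BI, MP].

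- It is well posed for $BUC$ data and satisfies the comparison principle. Constants in $\varepsilon\mathbb Z$ are solutions, so $\|u_k\|_\infty\le\|u_k(0,\cdot)\|_\infty+\varepsilon$.
- Say that $\Phi\in C^2$ *touches* $u_k$ at $(t,x)$, $t>0$, if $u_k\le\Phi$ on $(t-\tau,t]\times B_\rho(x)$ for some $\tau>0$, with equality at $(t,x)$. At such a point,
$$\Lambda\delta\,\partial_t\Phi+\delta^{-1}W'(\Phi/\varepsilon)-\mathcal I_{<\rho}\Phi\le\mathcal I_{>\rho}u_k. \tag{14}$$

**Proposition 10 (contact inequality).** Suppose $m(\nabla d)=1$ near $\mathcal K$. Let
$$\Phi(t,x)=\varepsilon l+U(d(x)+\zeta(t)),$$
where $l\in\mathbb Z$, $\zeta\in C^2$, and $\zeta'$ is bounded independently of $k$. Suppose $\Phi$ touches $u_k$ at $(t,x)$, with $x\in\mathcal K$ and $s=d(x)+\zeta(t)\le2$. Then
$$\zeta'(t)\phi'(z)+\mathcal L\chi(z)+a\Big[\Big(\frac{W''(\phi(z))}\alpha-1\Big)\Sigma(s)+\mathcal Df(s)\Big]\le\frac{\mathcal I_{>\rho}u_k(t,x)}\Lambda+b\,\kappa(x)\lambda(s)+C\rho+o(1). \tag{15}$$

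*Proof.* By periodicity, $W'(\Phi/\varepsilon)=W'(U(s)/\varepsilon)$. By (11), (12) and Lemmas 8 and 9,
$$\delta^{-1}W'(\Phi/\varepsilon)-\mathcal I_{<\rho}\Phi=\Lambda\mathcal L\chi(z)+\Big(\frac{W''(\phi(z))}\alpha-1\Big)\Sigma+\mathcal Df-\frac{\ell}{2\pi}\kappa\lambda+O(\rho)+o(1).$$
Insert this into (14), divide by $\Lambda\ge1$, and use (9) and (H). ∎

## 6. Convergence

We prove a slightly more general statement, in which the initial data may vary with $k$.

**Theorem 11.** Assume (H). Let $u_k$ solve (13) with $|u_k|\le M$, and suppose $u_k(0,\cdot)\to u_0\in BUC(\mathbb R^n)$ locally uniformly. Then $u_k$ converges locally uniformly in $[0,\infty)\times\mathbb R^n$ to the unique solution of $(E_{a,b})$. If the data converge uniformly, the convergence is uniform on $[0,T]\times\mathbb R^n$ for every $T$.

Parts (i) and (ii) of Theorem 1 follow by taking $\Lambda=1$. Part (iii) follows by taking $\Lambda=\ell$.

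Let $u^+$ and $u^-$ be the upper and lower half-relaxed limits of $u_k$ on $[0,\infty)\times\mathbb R^n$.

### 6.1 A barrier

Write $\mathcal B_r(x_0)=\{x:m^\circ(x-x_0)\le r\}$.

**Lemma 12.** There is $\tau_0>0$, depending only on $M,W,K,a,b$, such that for all $t_1\ge0$, $x_0\in\mathbb R^n$ and $r>0$,
$$\limsup_{k}\ \max_{[t_1,t_1+\tau_0r^2]\times\mathcal B_{2r}(x_0)}u_k\ \le\ \limsup_k\ \max_{\mathcal B_{4r}(x_0)}u_k(t_1,\cdot).$$

*Proof.* The function $u_k(t_1+r^2t,x_0+rx)$ solves (13) with $\delta$ replaced by $\delta/r$. This change preserves (H), with the same $a$ and $b$. So we may assume $t_1=0$, $x_0=0$ and $r=1$. Let $c$ be any number larger than the right side. In particular $c>-M$.

Take $A=2M+1$. Choose a smooth function $d$ on $\mathbb R^n$ with $d=m^\circ$ where $m^\circ\ge\frac12$, and $0\le d\le\frac12$ elsewhere. Fix $\rho$ so small that $\rho\|\nabla d\|_\infty\le\frac12$, that (12) holds on $\mathcal B_1$, and that (15) holds on $\mathcal K=\{1\le m^\circ\le4\}$.

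For $V>0$ and a corrector $\chi$ to be chosen, set
$$\Phi(t,x)=\varepsilon\lceil c/\varepsilon\rceil+U(d(x)-3+Vt),\qquad 0\le t\le1/V .$$
By (9), for large $k$ we have $\Phi>u_k$ at $t=0$, and also wherever $m^\circ(x)\ge4$. Suppose that $\Phi>u_k$ fails somewhere. Then there is a first contact point $(t,x)$. It satisfies $t>0$, $m^\circ(x)<4$ and $s=d(x)-3+Vt\le2$. We claim that
$$V\phi'(z)+\mathcal L\chi(z)\le C_1+o(1), \tag{16}$$
where $C_1>0$ depends only on $M,W,K,a,b$.

We have $|\mathcal I_{>\rho}u_k|\le CM/\rho$. So if $x\in\mathcal K$, the claim follows from (15) and Lemma 6.

If $m^\circ(x)<1$, then $s\le-1$ and $|z|\ge1/(\varepsilon\delta)$. Thus (10) gives $\mathcal DU(s)=\Sigma(s)+o(1)$. On $(-\infty,-\frac12]$ we have $U'\le CN\varepsilon^2\delta=o(1)$, and so $E=o(1)$. By (12), $|\mathcal I_{<\rho}\Phi|\le C+o(1)$. By (11), $\delta^{-1}W'(\Phi/\varepsilon)\geq\Lambda\mathcal L\chi(z)-C-o(1)$. Now (14) and (9) give (16).

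Choose $V=c_0C_1+1$, and take $\chi$ from Lemma 5 with $h\equiv C_1$. Then (16) is impossible for large $k$. Hence $u_k<\Phi$ for $t\le\tau_0:=1/V$. On $[0,\tau_0]\times\mathcal B_2$ the argument of $U$ is nonpositive, so $\Phi\to c$ uniformly there. ∎

The lemma has two consequences. First, take $t_1=0$ and let $r\to0$. This gives
$$u^+(0,\cdot)\le u_0. \tag{17}$$

Second, suppose $u^+-\eta$ has a local maximum, equal to $0$, at $(t_0,x_0)$ with $t_0>0$. Suppose also that $\nabla\eta=0$ and $D^2\eta=0$ there. Taking $t_1=t_0-\tau_0r^2/2$, we get
$$\eta(t_0,x_0)=u^+(t_0,x_0)\le\max_{\mathcal B_{4r}(x_0)}\eta(t_1,\cdot)=\eta(t_0,x_0)-\tfrac12\tau_0r^2\,\partial_t\eta(t_0,x_0)+o(r^2)$$
as $r\to0$. Therefore
$$\partial_t\eta(t_0,x_0)\le0. \tag{18}$$

### 6.2 Test functions with nonzero gradient

Suppose $u^+-\eta$ has a local maximum at a point with positive time, and that $p=\nabla\eta\ne0$ there. Translate this point to $(0,0)$. Put $\mu=m(p)$ and $V=\partial_t\eta(0,0)/\mu$. We must show that
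$$V\le c_0\big[a\,\mathcal Iu^+(0,0)+b\operatorname{tr}(D^2m(p)D^2\eta(0,0))\big]. \tag{19}$$

Replace $\eta$ by its second-order Taylor polynomial plus $2\nu(|x|^2+t^2)$. It suffices to prove (19) for this function and then let $\nu\to0$. So we may assume that $\eta$ is smooth, that $\eta(0,0)=0$, and that near the origin
$$u^+-u^+(0,0)\le\eta-\nu(|x|^2+t^2).$$

*Step 1: reduction to the profile $f$.* Near $0$, the set $\Gamma=\{\eta(0,\cdot)=0\}$ is a smooth hypersurface. Define $d$ near $0$ by
$$d\big(y+\sigma\,\nabla m(\nabla\eta(0,y))\big)=\sigma\qquad(y\in\Gamma,\ |\sigma|\text{ small}).$$
This defines a smooth function, because $p\cdot\nabla m(p)=m(p)>0$. The identities $q\cdot\nabla m(q)=m(q)$ and $D^2m(q)q=0$ show that its gradient at the displayed point is $\nabla\eta(0,y)/m(\nabla\eta(0,y))$. Hence $m(\nabla d)=1$.

We can write $\eta(0,x)=d(x)e(x)$, with $e$ smooth and $e(0)=\mu$. Since $D^2m(p)p=0$ and $D^2m$ is homogeneous of degree $-1$,
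$$\operatorname{tr}(D^2m(p)D^2\eta(0,0))=\operatorname{tr}(D^2m(\nabla d)D^2d)(0)=:\kappa_0 .$$

Let $w=d(x)+Vt$. Then $\eta=\mu w+O\big(|x|(|w|+|t|)+t^2\big)$. By Young's inequality there is $A\ge\max(1,\mu)$ such that, near the origin,
$$\eta\le\mu w+A(w^2+t^2)+\tfrac\nu2|x|^2 .$$
Use this $A$ in the definition of $f$. Put $s_*=\mu/(2A)\in(0,\frac12]$ and $\zeta(t)=s_*+Vt+At^2/\mu$. Then
$$f(d(x)+\zeta(t))-f(s_*)=\mu w+A(w^2+t^2)+O\big((|x|+|t|)^3\big).$$
Set $c_*=u^+(0,0)-f(s_*)$. On a small cylinder $Q=[-r,r]\times\overline{B_r}$ we then have $s_*/2\le d+\zeta\le1$ and
$$u^+\le c_*+f(d+\zeta)-\tfrac\nu4(|x|^2+t^2). \tag{20}$$

*Step 2: choice of the corrector.* Let $\mathcal K=\overline{B_{r/2}}$ and fix $\rho<\min(\rho_0,r/2)$. Put
$$S=a\,\mathcal I_{>\rho}u^+(0,0)+b\kappa_0+C\rho,$$
where $C$ is the constant in (15). Recall that $C$ depends on neither $\chi$ nor $\rho$. We will show that $V\le c_0S$. Letting $\rho\to0$ then gives (19).

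Suppose instead that $V>c_0S$. Define
$$h(z)=S-\frac a\alpha\,\mathcal Df(s_*)\,W''(\phi(z))+b|\kappa_0|\min\Big(1,\frac{|z|}R\Big).$$
This function has equal limits at $\pm\infty$. Since $\int W''(\phi)\phi'=0$, we have $\int h\phi'\to S$ as $R\to\infty$. Fix $R$ with $V>c_0\int h\phi'$. Lemma 5 gives $\chi$ and $\theta>0$ such that
$$V\phi'+\mathcal L\chi\ge h+\theta\quad\text{on }[-\infty,\infty], \tag{21}$$
where all the functions are extended by continuity. Build $U$ with this corrector.

*Step 3: sliding to a contact.* Pass to a subsequence along which $u_k(P_k)\to u^+(0,0)$ for some points $P_k\to(0,0)$. Set
$$\Phi_\sigma(t,x)=\varepsilon\lfloor c_*/\varepsilon\rfloor+U(d(x)+\zeta(t)+\sigma),\qquad M_k(\sigma)=\max_Q\,(u_k-\Phi_\sigma).$$
The function $f$ is strictly increasing on $[0,4]$. So for each small $\sigma>0$, (9) and (20) give $M_k(\sigma)<0<M_k(-\sigma)$ for large $k$. By continuity there are $\sigma_k\to0$ with $M_k(\sigma_k)=0$.

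Let $(t_k,x_k)$ be a point where this maximum is attained. By (20), $(t_k,x_k)\to(0,0)$, and hence $u_k(t_k,x_k)\to u^+(0,0)$. Thus $\Phi_{\sigma_k}$ touches $u_k$ at $(t_k,x_k)$ for large $k$. Fatou's lemma gives
$$\limsup_k\,\Lambda^{-1}\mathcal I_{>\rho}u_k(t_k,x_k)\le a\,\mathcal I_{>\rho}u^+(0,0).$$

*Step 4: the contradiction.* Apply (15) at $(t_k,x_k)$. There $s\to s_*$, $\zeta'(t_k)\to V$ and $\kappa(x_k)\to\kappa_0$. Along a further subsequence, $z\to\bar z\in[-\infty,\infty]$.

If $\bar z$ is finite, then $\Sigma(s)\to\mathcal Df(s_*)$ and $\lambda(s)\to1$, by Lemmas 6 and 8. If $\bar z$ is infinite, then $W''(\phi(z))/\alpha-1\to0$, while $\Sigma$ is bounded and $\kappa_0\lambda\le\kappa_0+|\kappa_0|$.

In both cases the square bracket in (15) tends to $W''(\phi(\bar z))\,\mathcal Df(s_*)/\alpha$, and we obtain
$$V\phi'(\bar z)+\mathcal L\chi(\bar z)\le h(\bar z).$$
This contradicts (21), and (19) is proved.

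### 6.3 End of the proof of Theorem 11

By (18), (19) and Lemma 2, $u^+$ is a subsolution. It also satisfies (17).

The functions $-u_k$ solve (13) with the potential $W(-\,\cdot)$. That potential satisfies the same assumptions, has the layer $1-\phi(-\,\cdot)$, and has the same constant $c_0$. Hence $u^-$ is a supersolution and $u^-(0,\cdot)\ge u_0$.

Proposition 3 gives $u^+\le u^-$. So $u:=u^+=u^-$ is a solution, it is the only one, and $u_k\to u$ locally uniformly.

Now suppose the data converge uniformly. Assume that $|u_k-u|(t_k,x_k)\ge\theta>0$ along a subsequence, with $t_k\le T$. By pointwise convergence, choose $k'\ge k$ with $|u_{k'}-u|(t_k,x_k)\le\theta/2$. By the Arzelà–Ascoli theorem, we may assume that $u_0(\cdot+x_k)\to\tilde u_0\in BUC(\mathbb R^n)$ locally uniformly.

By what we have proved, the translates $u_k(\cdot,\cdot+x_k)$ and $u_{k'}(\cdot,\cdot+x_k)$ both converge locally uniformly to the solution with datum $\tilde u_0$. But they differ by at least $\theta/2$ at $(t_k,0)$, a contradiction. ∎

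## 7. Sharpness: proof of Theorem 1(iv)

Let $x_0$ be the point in (iv), and let $\kappa_0=\operatorname{div}(\nabla m(\nabla u_0))(x_0)\ne0$. We first show that any solution $u$ of $(E_{a,b})$ satisfies
$$\lim_{t\downarrow0}\frac{u(t,x_0)-u_0(x_0)}t=F_0:=c_0\,m(\nabla u_0(x_0))\big[a\,\mathcal Iu_0(x_0)+b\kappa_0\big]. \tag{22}$$

Suppose that $u(\tau,x_0)-u_0(x_0)>(F_0+2\theta)\tau$ along a sequence $\tau\to0$, for some $\theta>0$. Fix a small $r>0$ and maximize
$$u(t,x)-u_0(x)-|x-x_0|^4-(F_0+\theta)t-\frac{\theta\tau^2}{2\tau-t}$$
over $[0,2\tau)\times\overline{B_r(x_0)}$. The maximum is positive, so it is attained at a point $(t_\tau,x_\tau)$ with $t_\tau>0$. By continuity of $u$, we have $x_\tau\to x_0$.

For small $\rho$, maximality gives $\mathcal Iu(t_\tau,x_\tau)\le C\rho+\mathcal I_{>\rho}u(t_\tau,x_\tau)$. Letting $\tau\to0$ and then $\rho\to0$, we get $\limsup\mathcal Iu(t_\tau,x_\tau)\le\mathcal Iu_0(x_0)$. The subsolution inequality now yields $F_0+\theta\le F_0$, which is false. The lower bound is symmetric, so (22) holds.

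If $\varepsilon|\log\delta|\to0$, the convergence in (iv) follows from (ii). Conversely, suppose $u^{\varepsilon,\delta}$ converges locally uniformly to the solution $\bar u$ of $(E_{1,0})$, and that $\ell=\varepsilon|\log\delta|\to\gamma\in(0,\infty]$ along a subsequence.

If $\gamma<\infty$, then $\bar u$ also solves $(E_{1,\gamma/2\pi})$, by (ii). Formula (22) then gives two different values for the same derivative.

If $\gamma=\infty$, then $u^{\varepsilon,\delta}(t/\ell,x)\to u_0(x)$. By (iii), $u_0$ is a stationary solution of $(E_{0,1/2\pi})$. This contradicts (22), since $\kappa_0\ne0$. ∎
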